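\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\hh}{\tfrac{\hbar}{2}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\huge Arbitrary Reflection Factors,}

\vspace{5mm}
{\huge Topological Gravity}

\vspace{5mm}
{\huge and the D-Series Superpotential}

\vspace{25mm}
{\large Abstract}
\end{center}
The perturbative S-matrix of matrix quantum mechanics with an arbitrary
fermion reflection factor is shown to be computed by topological
recursion, and hence by a Landau-Ginzburg model coupled to topological
gravity. The result holds at every genus and every radius, for any
numbers of incoming and outgoing tachyons. For the deformed matrix model
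the superpotential is the D-series potential proposed by Danielsson, and
the spectral curve is proven to have no quantum corrections. This gives
an intersection-number formula for the type 0A matrix model with
Ramond-Ramond flux.

\vspace{2cm}
\end{titlepage}

\section{INTRODUCTION}

A two-dimensional string can be solved with free fermions, and the whole
solution is contained in one function, the reflection factor \cite{mpr}.
A topological description should instead give the amplitudes as integrals
over the moduli space of curves. It is natural to ask which reflection
factors admit such a description.

The first test beyond the ordinary $c=1$ model is the deformed matrix
model \cite{jy,dkr}, with potential $-\lambda^2/2+M/2\lambda^2$. It is
also the matrix model of the type 0A string, with Ramond-Ramond flux
$\sqrt{M+1/4}$ \cite{hat}. Extending the Landau-Ginzburg treatment of
$c=1$ \cite{lg}, Danielsson \cite{dan} proposed that it is governed by
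the D-series superpotential
\be
W=MX^{-1}-XY^2+2\sum_{i\geq0}t_{2i}YX^i . \label{dser}
\ee
He checked his prescription on the sphere, for one tachyon of negative
momentum. He also checked the two-point function and one family of
four-point functions on the torus, at radius $R=1$.

Toda string equations for this model were found in \cite{ntt}, and
B-model geometries at special radii in \cite{bmod}. For certain families
of Toda tau functions, topological recursion is known when the couplings
of one chirality are built into the curve \cite{hur}. More recently
Collier, Eberhardt and Rodriguez \cite{cer} proposed that the
uncompactified $c=1$ S-matrix is a Fourier transform of topological
recursion on an infinite cover of an ellipse, for momenta in a first
Brillouin zone. Ghosh and Pal \cite{gp} proposed a corresponding curve
for type 0A at zero flux. Both proposals are supported there by
comparisons at low orders.

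I will prove two results. The first is that {\it every} reflection factor
has a description of this kind, to all genera and at any radius. The
spectral curve is constructed from the reflection factor, and in general
it has quantum corrections. The second is that for the deformed model,
with any Fermi level and any flux, the corrections vanish and the curve
is given by (\ref{dser}) with $M$ replaced by $M+1/4$.

The use of a Fourier transform on a cover is taken from \cite{cer}. The
passage from a $2\times2$ system to loop equations and then to the
recursion follows \cite{be,beo}; see \cite{mar} for a difference
equation. Related links between Toda hierarchies and topological field
theories are found in \cite{dz,orb}. The additional steps here are a
kernel on the cover for an arbitrary three-term recurrence, its analysis
near the critical points without a given differential equation, and the
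extraction of the S-matrix from it.

Section 2 fixes the definitions. In Section 3 I construct the curve and
state the general result, which is proven in Sections 4 and 5. Section 6
treats the deformed matrix model. A torus amplitude is worked out in the
appendix.

\section{TACHYON AMPLITUDES AND TOPOLOGICAL RECURSION}

\subsection{The Amplitudes}

Let $\rho(s)$ be the reflection factor at energy $s$, and $\mu$ the Fermi
level. On a Euclidean circle of radius $R$ the fermion energies are
$\mu+i(\mathbb Z+\frac12)/R$. Choose any positive integer $L$ and take
$\hbar=iL/R$ as the unit of energy. The one-particle states $e_j$ then
have energies
\be
s_j=\mu+\hbar j,\qquad j\in(\mathbb Z+\tfrac12)/L ,
\ee
and those with $j<0$ are filled. A tachyon has momentum
$k\in\mathbb Z/L$, $k\neq0$. It is the second quantization of
\be
T_ke_j=e_{j+k}\quad(k>0),\qquad
T_ke_j=\frac{\rho(s_j)}{\rho(s_{j+k})}\,e_{j+k}\quad(k<0).
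\ee
Without leg factors, the connected amplitudes are \cite{mpr,dmp}
\be
\cA_L(k_1,\dots,k_n)=\frac1L\Big\langle\prod_{k_i<0}T_{k_i}
\prod_{k_i>0}T_{k_i}\Big\rangle_c ,\qquad
\sum_ik_i=0,\qquad E=\sum_{k_i>0}k_i . \label{amp}
\ee

Perturbation theory sees $\rho$ only through
\be
G(s)=a(s)^2=\frac{\rho(s+\hbar/2)}{\rho(s-\hbar/2)} .
\ee
From now on $\hbar$ is a formal variable, and $G$ is any function
holomorphic near $\mu$ with $G(\mu)\neq0$. A branch of $\log a$ is fixed.
All statements are made order by order in $\hbar$. Each order depends
holomorphically on finitely many Taylor coefficients of $G$, so a $G$
that is itself a series in $\hbar$ may be substituted at the end. The
meaning of $\rho$ in (\ref{amp}) is
$\rho(s_j)/\rho(\mu)=G(\mu)^jr(j)^2$, where $r(j)=1+O(\hbar)$ is the
unique series with coefficients polynomial in $j$ such that
\be
r(0)=1,\qquad \frac{r(j+1)}{r(j)}=\frac{a(s_j+\hbar/2)}{a(\mu)} .
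\label{r}
\ee

For $n\geq2$ fermion bilinears, Wick's theorem reads
\be
\langle O_1\cdots O_n\rangle_c=(-1)^{n-1}\sum_{n\text{-cycles }\pi}
{\rm Tr}\big(O_1\Theta_{1,\pi(1)}O_{\pi(1)}\Theta_{\pi(1),\pi^2(1)}
\cdots\big). \label{wick}
\ee
Here $\Theta_{l,l'}$ is the projector on $j<0$ if $l>l'$, and minus the
projector on $j>0$ if $l<l'$. For (\ref{amp}), each trace is the sum of a
function of $s_j$ over an interval whose ends are partial sums of the
$k_i$. The Euler-Maclaurin formula therefore gives the relation of
\cite{kl},
\be
\cA_L=\frac{\hbar\partial_\mu/2L}{\sinh(\hbar\partial_\mu/2L)}\,
\cA_\infty , \label{kl}
\ee
where $\cA_\infty$ is the uncompactified amplitude. It also shows that
each order of $G(\mu)^{-E}\cA_\infty$ is a polynomial in the momenta on
every cone where the partial sums have fixed signs.

\subsection{The Recursion}

Consider the superpotential $x=v+2a\cosh z$, with constants $v$ and $a$,
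on the cylinder $z\sim z+2\pi iL$. Adding the two ends gives a sphere
with coordinate $e^{z/L}$. The critical points are $z_m=i\pi m$,
$m\in\mathbb Z/2L$. Near $z_m$ I write $w=z-z_m$, and $\sigma$ denotes
$w\to-w$. Put
\be
B(z,z')=\frac{dz\,dz'}{4L^2\sinh^2\frac{z-z'}{2L}},\qquad
\cP\omega(z)=\sum_m\mathop{\rm Res}_{z'=z_m}\omega(z')
\int_{z_m}^{z'}B(\cdot,z).
\ee
If $\omega$ has no residues, $\cP\omega$ is the rational form with the
same polar parts at the $z_m$ and no other poles.

Given germs of a function $y$ at the $z_m$, topological recursion
\cite{eo} starts from $\omega_{0,2}=B$ and defines
\be
\omega_{g,n+1}(z,J)=\cP\,
\frac{\omega_{g-1,n+2}(z,\sigma z,J)+\sum'
\omega_{g_1,|J_1|+1}(z,J_1)\,\omega_{g_2,|J_2|+1}(\sigma z,J_2)}
{(y(z)-y(\sigma z))\,dx(z)} . \label{tr}
\ee
The sum runs over $g_1+g_2=g$ and $J_1\sqcup J_2=J$, with $\omega_{0,1}$
excluded. If the data are series in $\hbar$, so are the $\omega_{g,n}$.
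The $\omega_{g,n}$ are correlators of a semisimple cohomological field
theory with one primary for each critical point \cite{eyn,doss}. This is
what I mean by the Landau-Ginzburg model coupled to topological gravity;
see also \cite{ggm}.

\section{A SUPERPOTENTIAL FOR ANY REFLECTION FACTOR}

\subsection{The Wave Functions}

Choose a holomorphic function $v(s)$ such that
\be
x_\pm(s)=v(s)\pm2a(s)\qquad\text{satisfy}\qquad x_\pm'(\mu)\neq0 .
\label{nondeg}
\ee
A generic linear function will do. Consider the recurrence
\be
a(s+\hh)\phi(s+\hbar)+v(s)\phi(s)+a(s-\hh)\phi(s-\hbar)=x\,\phi(s).
\label{rec}
\ee
Define $z(s,x)$ by $x=v(s)+2a(s)\cosh z$. Derivatives and shifts in $s$
are always taken at fixed $x$. Let $\cR$ be the ring of functions that are
holomorphic in $s$ and rational in $e^z$, have poles only at $e^z=\pm1$,
and are finite at both ends. It contains
$\partial_sz=-(v'+2a'\cosh z)/(2a\sinh z)$, so $\partial_s$ preserves it.

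Insert $\phi=\exp(\hbar^{-1}\int^s\eta\,ds)$ with
$\eta=z+\sum_{l\geq1}\hbar^l\eta_l$ into (\ref{rec}). At order $\hbar^l$
one finds that $2a\sinh z\cdot\eta_l$ lies in $e^z\cR+e^{-z}\cR$ and is
determined by the lower orders. So $\eta_l$ is unique and lies in $\cR$.
It follows that
\be
u_j(z)=\phi(s+\hbar j)/\phi(s)=e^{jz}\,(1+O(\hbar)),
\ee
where the coefficients in the bracket are polynomials in $j$ over $\cR$.
Let $\phi^*$ be the solution obtained from $-z$.

For $\phi$ at the point $z$ and $\phi^*$ at $z'$, with eigenvalues $x$
and $x'$, put
\be
C(s)=a(s)\big[\phi(s+\hh)\phi^*(s-\hh)-\phi(s-\hh)\phi^*(s+\hh)\big].
\label{C}
\ee
The recurrence gives the Christoffel-Darboux identity
\be
C(s+\hh)-C(s-\hh)=(x-x')\,\phi(s)\phi^*(s). \label{cd}
\ee
At $z'=z$ the Wronskian $C$ is thus independent of $s$, and I normalize
$\phi^*$ so that it is 1. This fixes $P=\phi\phi^*$:
\be
P^{-1}=a\big[u_{1/2}(z)u_{-1/2}(-z)-u_{-1/2}(z)u_{1/2}(-z)\big].
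\label{P}
\ee
Hence $P\,dx=(1+O(\hbar))\,dz$ with coefficients in $\cR$. The function
$P$ is odd in $z$. It is even in $\hbar$, since $\hbar\to-\hbar$
exchanges $\phi$ and $\phi^*$ and preserves the Wronskian.

As ${\rm Re}\,z\to\pm\infty$, only one term on the left of (\ref{rec})
survives at leading order. Comparison with (\ref{r}) gives, at $s=\mu$,
\be
u_j(z)=e^{jz}r(j)^{\mp1}\big(1+O(e^{\mp z})\big),\qquad
P\,dx=\big(1+O(e^{\mp z})\big)\,dz . \label{ends}
\ee
The second formula follows from the first and $r(\frac12)=r(-\frac12)$.
The corrections are {\it integer} powers of $e^{\mp z}$.

\subsection{The Spectral Curve}

Near a critical point $q=w^2$ is a holomorphic function of $(s,x)$, and
$\partial_sq\neq0$ by (\ref{nondeg}). In the coordinates $(q,x)$, a
function that is meromorphic and odd in $w$ is a series in half-integer
powers of $q$. It can be integrated term by term, so it has exactly one
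$s$-primitive of the same kind. Hence there is a unique series $\Omega$,
meromorphic and odd in $w$, with
\be
\Omega(s+\hh,x)-\Omega(s-\hh,x)=P(s,x). \label{Om}
\ee
It is odd in $\hbar$, and at $s=\mu$ it starts with $y_0/\hbar$, where
\be
y_0=\int_{s_0}^{\mu}\frac{ds}{\sqrt{(x-v(s))^2-4G(s)}}
=-\frac{w}{x_\pm'(\mu)}+O(w^3),\qquad x_\pm(s_0)=x . \label{y0}
\ee

The critical values must be allowed to shift at higher genus. At $s=\mu$
write
\be
x=\tilde v+2\tilde a\cosh\tilde z,\qquad
\tilde v=v(\mu)+O(\hbar^2),\qquad \tilde a=a(\mu)+O(\hbar^2).
\ee
Re-expand $\Omega$ in $\tilde z$, and define $y$ by
\be
y\,dx=\hbar\,(1-\cP)(\Omega\,dx), \label{y}
\ee
with $\cP$ taken in the coordinate $\tilde z$. The germ of $\Omega$
depends only on the parity of $m$. The same is then true of $y$, and $y$
is independent of $L$.

At each order $y\,dx$ is holomorphic, so $y$ has at most a simple pole.
Now shift $\tilde x_\pm=\tilde v\pm2\tilde a$ by $\hbar^{2l}\delta_\pm$.
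At order $\hbar^{2l}$ this affects only the re-expansion of
$y_0\sim c_\pm(x-x_\pm)^{1/2}$, where $c_\pm\neq0$. It adds the pole
$\frac12c_\pm\delta_\pm(x-\tilde x_\pm)^{-1/2}$. So there is exactly one
choice of the series $\tilde v,\tilde a$ in $\hbar^2$ for which $y$ is
regular at all critical points. I make this choice.

\medskip\noindent{\bf Theorem 1.} {\it Let $\omega_{g,n}$ be given by
(\ref{tr}) for the curve $x=\tilde v+2\tilde a\cosh\tilde z$ and the
function (\ref{y}). For every $L$, every $n\geq2$ and all momenta with
$E<1$,}
\be
\cA_L(k_1,\dots,k_n)=\frac{\tilde a^{2E}}{L\,(2\pi i)^n}
\oint\cdots\oint e^{\sum_ik_i\tilde z_i}
\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n}(\tilde z_1,\dots,\tilde z_n).
\label{main}
\ee
{\it The $i$th contour runs upwards once around the cylinder, with
${\rm Re}\,\tilde z_i$ of the same sign as $k_i$.}
\medskip

The condition $E<1$ excludes no amplitude. Given a real radius $R$ and
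any physical momenta, one may take $L$ larger than the total incoming
momentum in units of $1/R$. One can also keep $G$ fixed and recover all
momenta and radii from (\ref{kl}) and polynomiality.

\section{CORRELATION FUNCTIONS AT ALL GENERA}

In this section I build forms $\omega_n$ from the wave functions and show
that they satisfy (\ref{tr}). Until the last step I use the coordinate
$z=z(\mu,x)$.

\subsection{The Kernel}

For ${\rm Re}\,z>{\rm Re}\,z'$, sum over the filled states:
\be
K(z,z')=\frac1L\sum_{j<0}\phi(s_j,z)\,\phi^*(s_j,z')\,dx(z'). \label{K}
\ee
A rescaling of $\phi$ by a function of $z$ conjugates $K$ and drops out
of cyclic products. I may therefore take $\phi(s_j,z)=u_j(z)$ and
$\phi^*(s_j,z)=P\,u_j(-z)$. Each order of $K$ is then a finite sum of
terms
\be
f(z)\,\tilde f(z')\,\partial_z^l\,
\frac{dz'}{2L\sinh\frac{z-z'}{2L}},\qquad f,\tilde f\in\cR .
\label{terms}
\ee
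Its continuation to ${\rm Re}\,z<{\rm Re}\,z'$ is minus the sum over
$j>0$.

The filled states form $L$ chains of unit spacing, and (\ref{cd})
telescopes along each of them. This gives
\be
K(z,z')=\frac{dx'}{x-x'}\,\frac1L\sum_{j\in I}C(s_j),\qquad
I=\Big\{\frac{2l-L-1}{2L}:\ 1\leq l\leq L\Big\}. \label{Kcd}
\ee
In particular the pole on the diagonal is $dz'/(z-z')$. Define
\be
\omega_1=\frac1L\sum_{j\in I}\Omega(s_j,x)\,dx,\qquad
\omega_n=(-1)^{n-1}\sum_{n\text{-cycles }\pi}\prod_{i=1}^n
K(z_i,z_{\pi(i)})\quad(n\geq2). \label{omn}
\ee

\medskip\noindent{\bf Lemma 1.} {\it The forms $\omega_1-\Omega\,dx$,
$\omega_2-B$ and $\omega_n$ for $n\geq3$ are rational on the sphere, with
poles only at the $z_m$.}

\medskip\noindent{\it Proof.} Let $n\geq2$. Each variable occurs in two
kernels. By (\ref{terms}) the product has period $2\pi iL$ and is
$O(e^{-|{\rm Re}\,z|/L})\,dz$ at the ends, so it is holomorphic there.
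For $n\geq3$ the simple pole at $z_i=z_l$ cancels between the two cycles
that differ by exchanging the neighbours $i$ and $l$. For $n=2$ the form
is symmetric, with the same double pole as $B$.

For $n=1$, equation (\ref{Om}) gives
\be
\omega_1-\Omega\,dx=\Big[\frac{1}{2L\sinh(\hbar\partial_\mu/2L)}
-\frac1{2\sinh(\hbar\partial_\mu/2)}\Big]P\,dx .
\ee
The bracket is a power series in $\hbar\partial_\mu$ without constant
term. By (\ref{ends}), $P=\pm1/x+O(x^{-2})$ at the ends. Its
$\mu$-derivatives are thus $O(x^{-2})$, which proves the claim.
\hfill$\square$

\subsection{The Critical Points}

The substitution $(z,a)\to(z-i\pi,-a)$ leaves $x$, $K$ and $\Omega$
unchanged. So it is enough to consider $z_m=0$, where $w=z$. In this
subsection ``holomorphic'' means holomorphic in $(s,x)$ near the critical
value, at each order in $\hbar$. Put
\be
\Phi=\sqrt{a(s)}\begin{pmatrix}\phi(s+\hh)&\phi^*(s+\hh)\\
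\phi(s-\hh)&\phi^*(s-\hh)\end{pmatrix},\qquad\det\Phi=1 .
\ee
Differentiating (\ref{cd}) with respect to $x$ at $x'=x$ shows that
$(\Phi^{-1}\partial_x\Phi)_{11}$ solves (\ref{Om}). It differs from
$\Omega$ by a function of $x$ alone, which I remove by rescaling $\phi$
and $\phi^*$. Define
\be
U=\hbar\,\partial_s\Phi\,\Phi^{-1},\qquad
V=\hbar\,\partial_x\Phi\,\Phi^{-1},\qquad
\big(\phi(s+\hbar j),\phi^*(s+\hbar j)\big)=h_j\,\Phi .
\ee

\medskip\noindent{\bf Lemma 2.} {\it The row vectors $h_j$, for all $j$,
and the matrices $U$ and $V$ are holomorphic.}

\medskip\noindent{\it Proof.} At each order, the entries of $h_j$ are
combinations of $e^{\pm jw}$ with coefficients polynomial in $j$. They
are therefore annihilated by $(\partial_j^2-q)^d$ for some $d$. The kernel
of this operator has a basis holomorphic in $q$, and at $q=0$ it consists
of the polynomials of degree less than $2d$. Evaluation at $2d$ distinct
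half-integers is invertible on it at $q=0$, and hence nearby. So $h_j$ is
a linear combination of its values at these half-integers, with
coefficients holomorphic in $(j,q)$. By (\ref{rec}) those values are
polynomials in $x$ with coefficients holomorphic in $s$. Thus $h_j$ is
holomorphic.

The rows of $U-\hbar a'/2a$ are $\sqrt a\,\partial_jh_j$ at
$j=\pm\frac12$, so $U$ is holomorphic too. Its leading term is
\be
U_0=\frac{w}{\sinh w}\begin{pmatrix}\cosh w&-1\\1&-\cosh w\end{pmatrix},
\qquad\tr U_0^2=2q ,
\ee
which is non-zero at $q=0$.

To treat $V$, let $\Pi=\Phi\,{\rm diag}(1,0)\,\Phi^{-1}$. Its entries are
products of $aP$ and two $u$'s, so they are meromorphic in $w$. Separating
the diagonal and off-diagonal parts of $\Phi^{-1}\partial_x\Phi$ gives
\be
V=\hbar\,[\partial_x\Pi,\Pi]+\hbar\,\Omega\,(2\Pi-1). \label{V}
\ee
Under $w\to-w$ we have $\Pi\to1-\Pi$ and $\Omega\to-\Omega$. Hence
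$V=\sum_{l\geq0}\hbar^lV_l$ is traceless and meromorphic in $(s,x)$, with
poles at most on $q=0$. It obeys
\be
\hbar\,\partial_sV-\hbar\,\partial_xU+[V,U]=0. \label{flat}
\ee

Suppose that $V_0,\dots,V_{l-1}$ are holomorphic. Order $\hbar^l$ of
(\ref{flat}) says that $[V_l,U_0]$ is holomorphic. On traceless matrices
${\rm ad}\,U_0$ has constant rank two, with kernel spanned by $U_0$.
Therefore $V_l=fU_0$ up to holomorphic terms, with $f$ meromorphic.
Multiply order $\hbar^{l+1}$ by $U_0$ and take the trace. The terms
$[V_{l+1},U_0]$ and $[fU_0,U_1]$ drop out, and one finds that
\be
2q\,\partial_sf+f\,\partial_sq
\ee
is holomorphic. A pole $q^{-N}$ in $f$ would give a pole of the same order
here, with coefficient proportional to $(1-2N)\,\partial_sq\neq0$. So
$f$ is holomorphic, and the lemma follows by induction. \hfill$\square$

\subsection{The Loop Equations}

\noindent{\bf Lemma 3.} {\it Let $J$ be a set of generic points. Near
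each $z_m$, the expressions
\begin{align}
&\big[\omega_{|J|+1}(z,J)+\omega_{|J|+1}(\sigma z,J)\big]\big/dx,
\label{lin}\\
&\Big[\omega_{|J|+2}(z,\sigma z,J)+\sum_{J_1\sqcup J_2=J}
\omega_{|J_1|+1}(z,J_1)\,\omega_{|J_2|+1}(\sigma z,J_2)\Big]\Big/dx^2
\label{quad}
\end{align}
are holomorphic functions of $x$.}

\medskip\noindent{\it Proof.} Again take $z_m=0$. On the second sheet
choose $\phi(s,-z)=\phi^*(s,z)$ and $\phi^*(s,-z)=-\phi(s,z)$. The values
of $\phi(s_j)$ on the two sheets form the row $h_j\Phi$. Those of
$\phi^*(s_j)$ form the column $\Phi^{-1}\epsilon h_j^T$, where
$\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
By (\ref{Kcd}) and Lemma 2, the four kernels $K(\pm z,\pm z')/dx'$
therefore form a matrix
\be
\frac{\Phi(x')^{-1}A(x',x)\,\Phi(x)}{x-x'} ,
\ee
where $A$ is holomorphic and $A(x,x)=1$. Subtract $1/(x-x')$ and let
$x'\to x$. The result is
\be
{\cal M}_\emptyset=\Phi^{-1}\big(\partial_xA|_{x'=x}+V/\hbar\big)\Phi .
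\label{M0}
\ee
Its diagonal entries are $\omega_1(\pm z)/dx$, and its other entries are
$K(\pm z,\mp z)/dx$.

For non-empty $J$, let ${\cal M}_J$ be the matrix formed in the same way
from the chains
\be
(-1)^{|J|}\sum_{\text{orderings of }J}K(\pm z,z_{i_1})K(z_{i_1},z_{i_2})
\cdots K(z_{i_{|J|}},\pm z)\big/dx .
\ee
By (\ref{Kcd}), the first kernel is a holomorphic row times $\Phi$, and
the last is $\Phi^{-1}$ times a holomorphic column. So every
$\Phi{\cal M}_J\Phi^{-1}$ is holomorphic.

Now cut the cycles in (\ref{omn}) at $z$ and at $-z$. This shows that
(\ref{lin}) equals $\tr{\cal M}_J$ and that (\ref{quad}) equals
\be
\frac12\sum_{J_1\sqcup J_2=J}\big(\tr{\cal M}_{J_1}\,\tr{\cal M}_{J_2}
-\tr{\cal M}_{J_1}{\cal M}_{J_2}\big). \label{trtr}
\ee
Both are invariant under conjugation by $\Phi$. \hfill$\square$
\medskip

I now pass to $\tilde z$. The difference $z-\tilde z$ is a series with
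coefficients in $\cR$, odd under $\sigma$. Re-expansion thus acts by
vector fields on the sphere with poles only at the critical points. It
preserves the class of forms in Lemma 1, and it changes $B$ by a form of
that class. It also preserves Lemma 3, which refers only to $x$. So both
lemmas hold in the coordinate $\tilde z$.

By (\ref{lin}) the forms have no residues. Lemma 1 and (\ref{y}) then give
\be
\omega_1=\hbar^{-1}y\,dx+\hat\omega_1,\qquad\hat\omega_1=\cP\omega_1 .
\ee
Put $\hat\omega_n=\omega_n$ for $n\geq2$. Let $\hat Q_J$ be the bracket
in (\ref{quad}) with hats on all forms. Insert the decomposition of
$\omega_1$ into (\ref{quad}) and use (\ref{lin}). Since $y$ is regular,
\be
\big(y(z)-y(\sigma z)\big)dx\;\hat\omega_{|J|+1}(z,J)
=\hbar\,\hat Q_J+O(w^2)\,dw^2 , \label{last}
\ee
where the tildes on the coordinates are suppressed. By (\ref{y0}) the
first factor has exactly a double zero. Divide by it, apply $\cP$ and use
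Lemma 1:
\be
\hat\omega_{|J|+1}(z,J)=\delta_{|J|,1}B+\hbar\,\cP\,
\frac{\hat Q_J}{(y(z)-y(\sigma z))\,dx} .
\ee
The $\hat\omega_n$ contain no negative powers of $\hbar$, so this system
fixes them order by order. It is also the generating form of (\ref{tr}).
Hence
\be
\omega_n=\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n}\qquad(n\geq2).
\label{equal}
\ee

\section{A COMPARISON WITH THE MATRIX MODEL}

\subsection{The Tachyons}

It remains to evaluate the integral in (\ref{main}) on the forms
(\ref{omn}). Label the points so that the contours lie in increasing
order of ${\rm Re}\,z_i$. Those with $k_i<0$ then come first. Define
one-body operators by
\be
(O_k)_{jj'}=\frac1{2\pi iL}\oint\tilde a^{|k|}e^{k\tilde z}\,
\phi^*(s_j,z)\,\phi(s_{j'},z)\,dx .
\ee
Expand every $K$ as the sum over $j<0$, or minus the sum over $j>0$,
according to the order of its two contours. These sums converge
absolutely at each order in $\hbar$, and the result is exactly
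(\ref{wick}). By (\ref{equal}), the right-hand side of (\ref{main}) is
therefore $L^{-1}\langle O_{k_1}\cdots O_{k_n}\rangle_c$.

At the relevant end,
$\tilde a^{|k|}e^{k\tilde z}=a^{|k|}e^{kz}(1+O(e^{\mp z}))$ with
$a=a(\mu)$. Let $r$ be the diagonal operator with entries $r(j)$. Then
(\ref{ends}) gives
\be
r^{-1}O_k\,r=a^kT_k+\sum_{l\geq1}O_{k,l} , \label{Ok}
\ee
where $O_{k,l}$ shifts $j$ by $k-l$ if $k>0$, and by $k+l$ if $k<0$.
Conjugation by $r$ does not change (\ref{wick}). None of the shifts is
zero, so no normal-ordering constants arise.

Let any subset of the operators with $k_i>0$ act on the Fermi sea. A term
containing some $O_{k,l}$ changes the sum of the occupied labels $j$ by
at most $E-1<0$. The Fermi sea minimizes this sum at fixed fermion number,
so the term vanishes. The same argument applies to the operators with
$k_i<0$ acting to the left. Thus only the first term of (\ref{Ok})
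contributes to any of the moments, and hence to the connected function.
Since $\prod_ia^{k_i}=1$, we recover (\ref{amp}). This proves Theorem 1.
\hfill$\square$

\subsection{Intersection Numbers}

The recursion uses only $\sigma$, $y\,dx$ and $B$, so its solution
\cite{eyn,doss} can be written in the local coordinate $w$. The statement
is that $\omega_{g,n}$ is a sum over stable graphs $\Gamma$ of genus $g$
with $n$ legs, weighted by $1/|{\rm Aut}\,\Gamma|$. Each vertex carries a
label $m$ and an integral over its moduli space
$\overline{\cal M}_{g_v,n_v}$. The integrand is the product of the
following factors.

A vertex gives ${\cal V}_m=c_m^{\,2-2g_v-n_v}
\exp(\sum_{l\geq1}\tau_{m,l}\kappa_l)$, defined by the formal Gaussian
integral at $z_m$
\be
c_m\exp\Big(-\sum_{l\geq1}\tau_{m,l}u^l\Big)
=-\frac1{\sqrt{2\pi u^3}}\int e^{-w^2/2u}\,y\,dx . \label{vert}
\ee
An edge gives $\sum_{d,d'}(2d-1)!!\,(2d'-1)!!\,B_{2d,2d'}\psi^d\psi'^{d'}$,
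where $B_{l,l'}$ are the Taylor coefficients of the regular part of $B$
at the two critical points. A leg gives
$\sum_d(2d+1)!!\,\psi^d\,\cP(dw/w^{2d+2})$.

In the present case $B=\sum_{l\in\mathbb Z}dz\,dz'/(z-z'+2\pi iLl)^2$.
The edge factor is therefore
\be
{\cal E}_{m-m'}=\sum_{d\geq0}(2d+1)!!\,(\psi+\psi')^d
\sum_{\substack{\Delta\equiv m-m'\ ({\rm mod}\ 2L)\\ \Delta\neq0}}
\frac1{(i\pi\Delta)^{2d+2}} .
\ee
In (\ref{main}), close each contour across the critical points. A leg
then becomes $|k|\,e^{i\pi mk+k^2\psi/2}$. Apart from the term
$\tilde a^{2E}E$ that $B$ contributes for $n=2$, the amplitude is
\be
\cA_L=\tilde a^{2E}\prod_i|k_i|\sum_{g,\Gamma}
\frac{\hbar^{2g-2+n}}{|{\rm Aut}\,\Gamma|}\,\frac1L\sum_{\{m\}}
\int\prod_{\rm vertices}{\cal V}\prod_{\rm edges}{\cal E}
\prod_{i=1}^ne^{i\pi m_ik_i+k_i^2\psi_i/2}, \label{int}
\ee
where $m_i$ labels the vertex that carries leg $i$.

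The summand is invariant under a common even shift of the labels. So the
factor $1/L$ can be dropped if one label is restricted to $\{0,1\}$. The
edge factors decay like the inverse square of the distance between the
labels, uniformly in $L$. Dominated convergence along a spanning tree
then allows the limit $L\to\infty$. Hence (\ref{int}) also holds for
$\cA_\infty$, with integer labels and $\Delta=m-m'$. This is first true
for rational momenta, and by continuity for all real momenta with $E<1$.

\section{THE DEFORMED MATRIX MODEL}

\subsection{The D-series Superpotential}

With $\alpha=\frac14\sqrt{1+4M}$, the reflection factor is \cite{dkr}
\be
\rho(s)\propto\frac{\Gamma(\frac12+\alpha-\frac{is}2)}
{\Gamma(\frac12+\alpha+\frac{is}2)} .
\ee
Take $\hbar=2i$. Then $L=2R$, and the physical momentum is $p=2k$. After
a constant rescaling, which only normalizes the tachyons,
\be
G(s)=s^2+Q,\qquad Q=M+\tfrac14 .
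\ee
The genus expansion is taken at fixed $\mu$ and $Q$. I choose $v(s)=2s$.

This choice is the one contained in \cite{dan}. In (\ref{dser}) put
$t_0=\mu$ and $t_2=1$, set the other couplings to zero and replace $M$ by
$Q$. Eliminating $Y=1+\mu/X$ gives
\be
W=X+2\mu+\frac{\mu^2+Q}{X}=2\mu+2a\cosh z,\qquad X=ae^z,\quad a^2=\mu^2+Q.
\label{W}
\ee
At $R=1$ the double cover $L=2$ is Danielsson's substitution $X=Z^2$.

The shift by $1/4$ is already present in his operator ordering. Call his
puncture coupling $\xi$, and put $D=-i\partial_\xi$ and
$\hat s=\mu-\xi D+i/2$. From $[\hat s,D]=-iD$ one finds
\be
MD^{-2}+(\mu D^{-1}-\xi+D)^2=D^2+2\hat s+\big((\hat s-i)^2+Q\big)D^{-2}.
\ee
Since $D^2$ shifts $\hat s$ by $-2i$, this is the operator in (\ref{rec})
up to a diagonal conjugation. A quadratic expression of the same type
appears in the string equations of \cite{ntt}.

\medskip\noindent{\bf Theorem 2.} {\it For the deformed matrix model with
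$\mu^2+Q\neq0$, formula (\ref{main}) holds with $\tilde v=2\mu$,
$\tilde a=a$ and}
\be
x=W,\qquad y=-\frac{a\sinh z}{x}=\frac12-\frac{XY}{W}. \label{curve}
\ee
{\it There are no corrections in $\hbar$. The case $Q=0$ is included.}

\subsection{The Absence of Quantum Corrections}

Assume first that $Q\neq0$. Since $x_\pm'=\pm x_\pm/a$ and
$x_+x_-=-4Q$, condition (\ref{nondeg}) holds. Let $N(s)$ be the
expression (\ref{C}) at $z'=z$, with a plus sign between its two terms.
Multiplying (\ref{rec}) for one solution by the other solution gives
\begin{align}
N(s+\hh)+N(s-\hh)&=2(x-2s)P(s),\\
(x-2s)\big[N(s+\hh)-N(s-\hh)\big]
&=2G(s+\hh)P(s+\hbar)-2G(s-\hh)P(s-\hbar).
\end{align}
For the second line, factor $x-2s$ is eliminated by using (\ref{rec})
once more. Define
\be
F(s)=G(s)\big[P(s+\hh)+P(s-\hh)\big]-\tfrac12(x-2s)N(s).
\ee
The two identities and $G(s+\hh)-G(s-\hh)=2\hbar s$ imply
\be
F(s+\hh)-F(s-\hh)=\hbar\,x\,P(s).
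\ee
The function $F$ is rational in $e^z$ and odd in $z$, with leading term
$F_0=-a\sinh z$. By uniqueness in (\ref{Om}),
\be
\Omega=F/\hbar x . \label{OF}
\ee
It remains to show that $(F-F_0)\,dx/x$ has poles only at the critical
points. The other candidates are the ends and the zeros of $x$.

Squaring the Wronskian gives $N^2=1+4G(s)P(s+\hh)P(s-\hh)$. At the ends
$P=O(1/x)$, so $N=\pm1+O(x^{-2})$ and $F=\mp(x/2-s)+O(1/x)$ to all orders.
Hence $F-F_0=O(1/x)$, and the form is holomorphic there.

At $x=0$ the recurrence factorizes. With $\nu^2=-Q$, its two solutions
satisfy
\be
\frac{\phi(s+\hbar/2)}{\phi(s-\hbar/2)}=-\frac{s+\nu}{a(s)},\qquad
\frac{\phi^*(s+\hbar/2)}{\phi^*(s-\hbar/2)}=-\frac{s-\nu}{a(s)},
\ee
as substitution in (\ref{rec}) shows. The Wronskian condition gives
$P=-1/2\nu$ and $N=s/\nu$. Thus $F=\nu$ exactly, and $F-F_0$ vanishes at
the zeros of $x$.

So $(F-F_0)\,dx/x$ is removed by $1-\cP$. Equation (\ref{y}) with
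$\tilde z=z$ gives $y=F_0/x$, which is already regular at the critical
points. This proves Theorem 2 for $Q\neq0$.

The amplitudes are now given by (\ref{int}), with two kinds of vertices:
\be
c_m\exp\Big(-\sum_l\tau_{m,l}u^l\Big)=\frac1{\sqrt{2\pi u^3}}\int
e^{-w^2/2u}\,\frac{a^2\sinh^2w}{\mu+(-1)^ma\cosh w}\,dw . \label{dvert}
\ee
At $\mu=0$, shifting every label by one reverses the signs of the $c_m$
and multiplies (\ref{int}) by $(-1)^n$. The vanishing of all odd-point
functions, found in \cite{jy,dkr}, is therefore a symmetry of the
topological theory.

\subsection{Zero Flux}

Let $Q=0$ and $a=\mu\neq0$. The critical points with odd $m$ now lie at
$x=0$, where $y$ has a simple pole and (\ref{nondeg}) fails. That
condition was used to construct $\Omega$ and $y$, which I now define by
(\ref{OF}) and (\ref{curve}). It was also used to show that $V$ is
holomorphic, and in dividing (\ref{last}). Only these two steps need to
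be replaced.

For $Q\neq0$, equations (\ref{V}) and (\ref{OF}) show that $xV$ is
rational in $x$, regular at $x=0$ and $O(x)$ at infinity. By Lemma 2 it
is regular at $x_\pm$ as well. It is therefore a polynomial of degree at
most one, and at $x=0$ its determinant is $-\nu^2=Q$. Both facts persist
at $Q=0$ by continuity. So the traceless matrix $V$ has at most a simple
pole at $x=0$, with nilpotent residue.

By (\ref{M0}) and (\ref{trtr}), the expression (\ref{lin}) is still
holomorphic, while (\ref{quad}) has at most a simple pole in $x$. The
remainder in (\ref{last}) becomes $O(1)\,dw^2$. But
$(y(z)-y(\sigma z))\,dx$ no longer vanishes at these points, so the
quotient is again holomorphic. The rest of the proof is unchanged, and
Theorem 2 follows. \hfill$\square$
\medskip

The graph expansion for such critical points \cite{cn} has the same edges
and legs, so the limit $L\to\infty$ is taken as before. With $z=2iz'$ the
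curve is $x=4\mu\cos^2z'$, $y=-\frac i2\tan z'$. Up to constant
rescalings this is the curve of Ghosh and Pal \cite{gp}. Thus their curve
reproduces the type 0A matrix model at all genera, when the amplitudes
are extracted as in (\ref{main}).

\section{CONCLUSIONS}

Every perturbative free-fermion S-matrix of the form (\ref{amp}) is
computed by a Landau-Ginzburg model coupled to topological gravity. The
edges and legs in (\ref{int}) are the same for all models. The reflection
factor enters only through the vertices and the normalization $\tilde a$.

For the deformed matrix model the curve is exact and is given by the
D-series superpotential. Danielsson's identification therefore holds, with
the recursion as the higher-genus prescription, for all tachyon
amplitudes and all values of the flux. The curve (\ref{curve}) applies
directly when $2R$ is an integer or infinite and $E<1$. The other momenta
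and radii follow by polynomiality and (\ref{kl}).

The results are identities of formal series between the matrix model and
the topological theory. I have not derived them from the super-Liouville
world-sheet, and they say nothing about non-perturbative effects.

\section*{Appendix}

As a check on the signs and normalizations, I evaluate (\ref{int}) with
the vertices (\ref{dvert}) at $L=\infty$. Write $G=a^2$,
$a_m=(-1)^ma$ and $b=a_m/(\mu+a_m)$. Expansion of (\ref{dvert}) gives
\be
\gamma_m\equiv\frac1{c_m}=\frac{\mu+a_m}{G},\qquad
\tau_1=-1+\frac{3b}2,\qquad
\tau_2=-\frac16+\frac{13b}8-\frac{21b^2}8 .
\ee
The three-point function on the sphere is
$\hbar|k_1k_2k_3|G^E(\gamma_0+\gamma_1)=2\hbar\mu|k_1k_2k_3|G^{E-1}$, in
agreement with (\ref{amp}).

For the two-point function on the torus, take momenta $\pm k$ with
$0<k<1$, and put
\be
S=\gamma_0^2+\gamma_1^2=\frac{2\mu^2}{G^2}+\frac2G,\qquad
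T=2\gamma_0\gamma_1=\frac{2\mu^2}{G^2}-\frac2G .
\ee
Self-loops vanish at $L=\infty$, so three graphs remain. I omit their
common factor $\hbar^2k^2G^k$.

The first is a single vertex. On $\overline{\cal M}_{1,2}$ the integrals
of $\psi_1^2$, $\psi_1\psi_2$ and $\kappa_2$ are $1/24$, that of
$\kappa_1\psi_1$ is $1/12$, and that of $\kappa_1^2$ is $1/8$. The graph
gives
\be
\sum_{m=0,1}\gamma_m^2\Big(\frac{\tau_1^2}{16}+\frac{\tau_2}{24}
+\frac{\tau_1k^2}{12}+\frac{k^4}{48}\Big)
=S\Big(\frac1{18}-\frac{k^2}{12}+\frac{k^4}{48}\Big)
+\frac1G\Big(\frac{k^2}4-\frac{17}{96}\Big).
\ee
The second is a sphere carrying both legs, joined to a torus:
\be
\frac1{24}\sum_{m=0,1}\sum_{\Delta\neq0}\gamma_m\gamma_{m+\Delta}
\Big(\frac{3}{\pi^4\Delta^4}-\frac{\tau_{m+\Delta,1}}{\pi^2\Delta^2}\Big)
=\frac{7S}{1920}+\frac{5T}{384}+\frac1{48G}.
\ee
The third consists of two spheres, with one leg each, joined by two edges:
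\be
\frac12\sum_{m=0,1}\sum_{\Delta\neq0}\gamma_m\gamma_{m+\Delta}
\frac{e^{i\pi k\Delta}}{\pi^4\Delta^4}
=S\Big(\frac1{1440}-\frac{k^2(1-k)^2}{48}\Big)
+T\Big(\frac1{96}-\frac{k^2}{16}+\frac{k^3}{24}\Big).
\ee
Their sum yields
\be
\cA_\infty=kG^k+\hbar^2k^2G^k\Big[\frac{2k^2-1}{12\,G}
+\frac{\mu^2(k^3-2k^2+1)}{6\,G^2}\Big]+\dots
\ee
This is the expansion of $\int_0^kdj\,\rho(s_j)/\rho(s_{j-k})$, as
(\ref{amp}) requires. Now apply (\ref{kl}), and put $\mu=0$, $\hbar=2i$,
$k=p/2$, $L=2R$ and $G=M+\frac14$. Then
\be
\cA_L=\frac{p^2}2\Big[\frac{M^{p/2}}p
-\frac1{24}\Big(2p^2-7-\frac1{R^2}\Big)M^{p/2-1}+\dots\Big].
\ee
The bracket is the matrix model result that was reproduced in \cite{dan}
at $R=1$.

\end{document}
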